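\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf{y}}
\allowdisplaybreaks

\begin{document}
\title[Densities of random IFS]
{Sharp estimates for the densities of random iterated function systems with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases.} Iterated function systems, random perturbation, $L^q$ density, random Bernoulli convolutions}

\begin{abstract}
Let $f_i$ be $C^{1+\alpha}$ contractions of an interval with distinct fixed points $a_i$, perturbed to $a_i+Y(f_i-a_i)$ with $Y$ uniform on $[1-\eps,1+\eps]$. B\'ar\'any and Persson gave a condition under which the invariant density has $L^2$ norm $O(1/\sqrt\eps)$. For every $1<q\le\infty$ we find the necessary and sufficient condition for an $L^q$ density at small noise, and we determine its norm up to a constant factor.

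We also find the thresholds at which the measures conditioned on the noise have $L^q$ densities and H\"older continuous densities. For random Bernoulli convolutions this lowers the known threshold for continuity from $2/\pi$ to the optimal value $1/2$. It also solves a problem of Peres, Simon and Solomyak.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Let $f_1,\dots,f_l$, $l\ge2$, be $C^{1+\alpha}$ maps of $[-1,1]$ into itself such that
\[
0<\lambda_{i,\min}\le|f_i'(x)|\le\lambda_{i,\max}<1,
\]
and suppose that their fixed points $a_1,\dots,a_l$ are distinct. Fix probabilities $p_i>0$, and let $\nu=\sum_ip_i\,\nu\circ f_i^{-1}$ be the invariant probability measure. When the images of the maps overlap, the regularity of $\nu$ is hard to decide. Peres, Simon and Solomyak \cite{PSS} showed, for affine maps, that the problem becomes accessible if a random error is made at each step. B\'ar\'any and Persson \cite{BP} studied the non-linear version
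\[
f_{i,y}(x)=a_i+y\,(f_i(x)-a_i),
\]
where $y$ is a sample of a random variable $Y$, uniform on $[1-\eps,1+\eps]$. A perturbed map may leave $[-1,1]$. We therefore extend each $f_i$ affinely to a $C^1$ map on $I=[-2,2]$, and assume throughout that $0<\eps\le(1-\max_i\lambda_{i,\max})/4$. Then every $f_{i,y}$ is a contraction of $I$ into itself.

Let $\by=(y_1,y_2,\dots)$ be independent copies of $Y$, and let $\sigma$ be the shift. For a word $w=i_1\dots i_n$ put
\[
p_w=p_{i_1}\cdots p_{i_n},\qquad f_w=f_{i_1}\circ\dots\circ f_{i_n},\qquad f_{w,\by}=f_{i_1,y_1}\circ\dots\circ f_{i_n,y_n}.
\]
For fixed $\by$, let $\nu_\by$ be the law of $\lim_nf_{i_1\dots i_n,\by}(0)$, where the $i_k$ are independent with law $(p_i)$. The invariant measure of the perturbed system is $\nu_\eps=\E\nu_\by$. We write $\|\rho\|_q$ for the $L^q$ norm of the density of a measure $\rho$, with $\|\rho\|_q=\infty$ if there is no density. The main theorem of \cite{BP} says that $\|\nu_\eps\|_2\le C/\sqrt\eps$ for small $\eps$, provided that
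\begin{equation}\label{BPcond}
\sum_{i=1}^lp_i^2\frac{\lambda_{i,\max}}{\lambda_{i,\min}^2}<1 .
\end{equation}
For affine maps with a common ratio and additive noise, Persson \cite{Pe} obtained smooth densities and the same rate.

Our first theorem gives the optimal hypothesis and the optimal bound. Let
\[
H_r(x)=\frac{\nu([x-r,x+r])}{2r}.
\]

\begin{theorem}\label{tA}
Let $1<q\le\infty$. If
\begin{equation}\label{cond}
p_i<|f_i'(a_i)|^{1-1/q}\qquad\text{for every }i,
\end{equation}
then there is $C$ such that, for all sufficiently small $\eps$,
\[
C^{-1}\|H_\eps\|_q\le\|\nu_\eps\|_q\le C\|H_\eps\|_q .
\]
If \eqref{cond} fails, then $\|\nu_\eps\|_q=\infty$ for every $\eps$.
\end{theorem}

\begin{cor}\label{cA}
Suppose that $p_i^2<|f_i'(a_i)|$ for every $i$, as is the case under \eqref{BPcond}.
\begin{itemize}
\item[(a)] There is $\beta>0$ such that $\|\nu_\eps\|_2=O(\eps^{-1/2+\beta})$ as $\eps\to0$.
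\item[(b)] $\|\nu_\eps\|_2$ stays bounded as $\eps\to0$ if and only if $\|\nu\|_2<\infty$.
\item[(c)] No $\beta>0$ works in {\rm(a)} for all affine systems satisfying \eqref{BPcond}.
\end{itemize}
\end{cor}

In terms of the correlation dimension $\dim_2\nu$, which exists by \cite{PS}, the theorem gives $\|\nu_\eps\|_2=\eps^{-(1-\dim_2\nu)/2+o(1)}$. The theorem also holds for the second model of \cite{BP}, without the technical assumption made there; see the end of Section \ref{sA}.

The conditional measures $\nu_\by$ are more delicate, since they are not averaged over the noise. Let $m_w(\by)=\min_I|f_{w,\by}'|$ and
\[
W_n(q,\by)=\Bigl(\sum_{|w|=n}p_w^q\,m_w(\by)^{1-q}\Bigr)^{1/q},\qquad W_n(\infty,\by)=\max_{|w|=n}\frac{p_w}{m_w(\by)}.
\]
By subadditivity we can define the pressure
\[
P_\eps(q)=\lim_{n\to\infty}\frac1n\E\log W_n(q,\by)=\inf_n\frac1n\E\log W_n(q,\by).
\]
Let $P_0(q)$ be the same quantity with $Y\equiv1$.

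\begin{theorem}\label{tB}
Fix $\eps$.
\begin{itemize}
\item[(a)] Let $1<q<\infty$. If $P_\eps(q)<0$, then $\|\nu_\by\|_q<\infty$ almost surely. Otherwise $\|\nu_\by\|_q=\infty$ almost surely.
\item[(b)] If $P_\eps(\infty)<0$, then almost surely $\nu_\by$ has a H\"older continuous density on $\R$. If $P_\eps(\infty)>0$, or if $P_\eps(\infty)=0$ and the $f_i$ are affine, then $\|\nu_\by\|_\infty=\infty$ almost surely.
\end{itemize}
\end{theorem}

For example, if $p_i<\lambda_{i,\min}$ for all $i$, then the density is almost surely H\"older continuous for every small $\eps$. We do not decide the case $P_\eps(\infty)=0$ for non-linear maps. In mean, the conditional densities are no larger than the invariant one.

\begin{theorem}\label{tC}
Let $1<q<\infty$ and $P_0(q)<0$. There is $C$ such that, for all sufficiently small $\eps$,
\[
C^{-1}\|H_\eps\|_q\le\inf_\by\|\nu_\by\|_q\le\bigl(\E\|\nu_\by\|_q^q\bigr)^{1/q}\le C\|H_\eps\|_q .
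\]
\end{theorem}

Note that \eqref{BPcond} implies $\sum_ip_i^2/\lambda_{i,\min}<1$, and hence $P_0(2)<0$.

The method also applies to the model of \cite{PSS}, in which the noise need not be small and the maps contract only on average. Let $d_1,\dots,d_l$ be distinct and $\lambda_i>0$. Let $Y>0$ be a random variable such that, for some $C,t>0$,
\begin{equation}\label{Ycond}
Y\text{ has a density at most }C/y,\qquad \E(Y^t+Y^{-t})<\infty .
\end{equation}
Assume that $\chi=\sum_ip_i\log\lambda_i+\E\log Y<0$. Let $\widetilde\nu_\by$ be the law of $\sum_{k\ge1}d_{i_k}\prod_{j<k}\lambda_{i_j}y_j$ given $\by$. It is the conditional measure of the system $\{d_i+\lambda_iYx\}$.

\begin{theorem}\label{tD}
If $\max_i\log(p_i/\lambda_i)<\E\log Y$, then almost surely $\widetilde\nu_\by$ has a H\"older continuous density on $\R$. Otherwise $\|\widetilde\nu_\by\|_\infty=\infty$ almost surely.
\end{theorem}

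Taking $d_i\in\{0,1\}$, $\lambda_i=1$ and $p_i=1/2$ gives the following.

\begin{cor}\label{cD}
Let $Y$ satisfy \eqref{Ycond}, and suppose that $\lambda_g=\exp\E\log Y$ lies in $(1/2,1)$. Then almost surely the random Bernoulli convolution of the measures $\frac12(\delta_0+\delta_{y_1\cdots y_k})$, $k\ge1$, has a H\"older continuous density, and its support contains an interval.
\end{cor}

The value $1/2$ is optimal. Continuity was proved in \cite{PSS} for $\lambda_g>1/\sqrt2$. For uniformly distributed $Y$, Baker, Koivusalo, Troscheit and Zhang \cite{BKTZ} reached $\lambda_g>2/\pi$ and asked for the optimal threshold. If $Y=U^{1/\vartheta}$ with $U$ uniform on $[0,1]$, then the support is Arratia's set of subset sums of the scale-invariant Poisson process. It is shown in \cite{PSS} that this set is null for $\vartheta\le1/\log2$ and contains an interval for $\vartheta>2/\log2$, and the range in between is posed there as an open problem. By Corollary \ref{cD}, the set contains an interval for every $\vartheta>1/\log2$. Interior points and H\"older densities were obtained in \cite{DSSS,BR} for a model with much more independence, in which every finite word receives its own error.

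As in \cite{Ts,BP}, we separate the contribution of a single branch from that of two different branches, and estimate the latter by the transversality argument of \cite{PSS}. The resulting recursion resembles the one for moments of multiplicative cascades \cite{KP}. The main point is that it bounds an $L^q$ norm by an $L^{q/2}$ norm with constants independent of $q$. It can therefore be iterated, in the manner of Moser \cite{Mo}, to turn exponential convergence in $L^2$ into uniform convergence.

\section{Proof of Theorem \ref{tA}}\label{sA}

Constants $C$ may change from line to line. In this section and in Section \ref{sC} they do not depend on $\eps$. We often use that $\|\cdot\|_q$, $1<q\le\infty$, is lower semicontinuous under weak convergence of measures.

Let $\lambda_*=\min_i\lambda_{i,\min}$, and fix $\lambda<1$ such that $\lambda_*/2\le|f_{i,y}'|\le\lambda$ for all admissible $\eps$ and $y$. The H\"older constant of $\log|f_{i,y}'|$ does not depend on $y$. So the usual distortion estimate gives a constant $D$ with
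\begin{equation}\label{dist}
m_w(\by)\le|f_{w,\by}'(x)|\le Dm_w(\by)\qquad\text{for all }w,\ \by\text{ and }x\in I.
\end{equation}
Put $K=3/(1-\lambda)$. Since $|f_{i,y}(x)-f_i(x')|\le\lambda|x-x'|+3\eps$, we have
\begin{equation}\label{shadow}
|x-x'|\le K\eps\quad\Longrightarrow\quad|f_{w,\by}(x)-f_w(x')|\le K\eps .
\end{equation}

Call a probability measure $\rho$ on $I$, or its density, \emph{close to $\nu$} if there are random variables with laws $\rho$ and $\nu$ which differ by at most $K\eps$. The density $H_\eps$ is close to $\nu$. By \eqref{shadow}, so are $\nu_\by$ and $\nu_\eps$. For the same reason, if $\rho$ is close to $\nu$, then so are $\sum_ip_i\,\rho\circ f_{i,y}^{-1}$ and its average over $y$.

\begin{lemma}\label{lclose}
Let $\rho$ be close to $\nu$ and $c\ge1$. Then $\|H_\eps\|_q\le(K+1)\|\rho\|_q$ and $\|H_{c\eps}\|_q\le2\|H_\eps\|_q$. Moreover, for every word $w$ and every $x$,
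\begin{equation}\label{local}
p_w\,\rho\{u:|f_w(u)-x|\le c\eps\}\le2(c+K)\eps\,H_{(c+K)\eps}(x).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lclose}]
We have $\nu([x-\eps,x+\eps])\le\rho([x-(K+1)\eps,x+(K+1)\eps])$, so the first claim follows from Young's inequality. For the second, cover an interval of radius $c\eps$ by $\lceil c\rceil$ intervals of radius $\eps$. The left side of \eqref{local} is at most $p_w\nu\{u:|f_w(u)-x|\le(c+K)\eps\}$, and $p_w\,\nu\circ f_w^{-1}\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The lower bound is contained in Lemma \ref{lclose}. Assume \eqref{cond}, and let $B_i=(a_i-\delta,a_i+\delta)$ and $U_i=\{u:|u-a_i|<2\delta/\lambda_*\}$. Choose $\delta>0$ and $b<1$ such that the $U_i$ are disjoint subsets of $I$ and, for all small $\eps$ and all $i$,
\[
p_i\Bigl((1-\eps)\inf_{U_i}|f_i'|\Bigr)^{-1+1/q}\le b .
\]
If $X$ has density $g$ and is independent of $Y$, let $Q_ig$ be the density of $f_{i,Y}(X)$. Let $Q=\sum_ip_iQ_i$, and suppose that $g\in L^q$ is close to $\nu$.

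Only points of $U_i$ are mapped into $B_i$ by $f_{i,y}$. A change of variables and Minkowski's inequality give $\|p_i1_{B_i}Q_ig\|_q\le b\|1_{U_i}g\|_q$. The $B_i$ are disjoint and so are the $U_i$, hence
\begin{equation}\label{near}
\Bigl\|\sum_ip_i1_{B_i}Q_ig\Bigr\|_q\le b\|g\|_q .
\end{equation}

For $u\ne a_i$, the variable $f_{i,Y}(u)$ is uniform on the interval with centre $f_i(u)$ and radius $\eps|f_i(u)-a_i|\le3\eps$. If this interval contains a point $x\notin B_i$, then $|f_i(u)-a_i|\ge\delta/2$. Therefore, by \eqref{local},
\begin{equation}\label{far}
p_iQ_ig(x)\le\frac{p_i}{\eps\delta}\int_{|f_i(u)-x|\le3\eps}g(u)\,du\le CH_{(K+3)\eps}(x)\qquad(x\notin B_i).
\end{equation}
By \eqref{near}, \eqref{far} and Lemma \ref{lclose},
\[
\|Qg\|_q\le b\|g\|_q+C\|H_\eps\|_q .
\]
The densities $Q^nH_\eps$ are all close to $\nu$, so their norms are at most $C\|H_\eps\|_q$, uniformly in $n$. They converge weakly to $\nu_\eps$, which proves the upper bound.

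Suppose now that \eqref{cond} fails for some $i$. By Jensen's inequality, $c=-\frac12\E\log Y$ is positive. For large $n$ we have $y_1\cdots y_n\le e^{-cn}$ with probability at least $1/2$. For the word $w=i\dots i$ of length $n$, the map $f_{w,\by}$ fixes $a_i$ and has derivative $f_i'(a_i)^ny_1\cdots y_n$ there. With $r_n=4D|f_i'(a_i)|^ne^{-cn}$ we get from \eqref{dist} that
\[
\nu_\eps([a_i-r_n,a_i+r_n])\ge p_i^n/2 .
\]
Since $p_i^n/r_n^{1-1/q}\to\infty$, H\"older's inequality shows that $\|\nu_\eps\|_q=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cA}]
(a) Choose $N$ such that $f_1^N(I)$ and $f_2^N(I)$ are disjoint. Every sufficiently short interval misses one of these sets. Hence $\omega(r)=\sup_x\nu([x-r,x+r])$ satisfies $\omega(r)\le(1-\min_ip_i^N)\,\omega(\lambda_*^{-N}r)$ for small $r$. It follows that $\omega(r)\le Cr^{2\beta}$ for some $\beta>0$, and $\|H_\eps\|_2^2\le\|H_\eps\|_\infty\le C\eps^{2\beta-1}$.

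(b) We have $\|H_\eps\|_2\le\|\nu\|_2$, and $H_\eps$ converges weakly to $\nu$.

(c) Let $k\ge3$ and $M=2^{k-1}$. Give equal probabilities to the $2^k$ maps
\[
x\mapsto x/M+\sum_{j=1}^ke_jM^{-j},\qquad e\in\{0,1\}^k .
\]
Their fixed points are distinct, and the sum in \eqref{BPcond} equals $1/2$. Every point of the attractor has the form $\sum_{n\ge1}c_nM^{-n}$ with $c_n\in\{0,\dots,k\}$. So the support of $H_\eps$ has measure at most $C\eps^{1-\gamma}$, where $\gamma=\log(k+1)/\log M$. By the Cauchy--Schwarz inequality, $\|H_\eps\|_2\ge C^{-1}\eps^{-(1-\gamma)/2}$. Finally, $\gamma\to0$ as $k\to\infty$.
\end{proof}

The proof of Theorem \ref{tA} treats the noise of each map separately. If the error applied to $f_i$ is uniform on $[1-c_i\eps,1+c_i\eps]$, with fixed $c_i>0$, then only the constants and the admissible range of $\eps$ change. Affine maps with ratios $\lambda_i$, and $c_i=1/\lambda_i$, give the model of \cite[Theorem 1.5]{BP}.

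\section{Proof of Theorem \ref{tB}}\label{sB}

We begin with a general random system, which will be used again in Sections \ref{sC} and \ref{sD}. For the moment $I$ is any closed interval, possibly $\R$. Let $\Phi=(\phi_i)$ be a random finite family of $C^1$ maps of $I$ into itself, with fixed probabilities $p_i>0$. We assume the following.
\begin{itemize}
\item[(H1)] The functions $\log|\phi_i'|$ are $\alpha$-H\"older with a non-random constant. Moreover $\Gamma^{-1}\le|\phi_i'|\le\Gamma$, where $\Gamma=\Gamma(\Phi)$ satisfies $\E\Gamma^t<\infty$ for some $t\in(0,1]$.
\item[(H2)] $\Prob(|\phi_i(u)-\phi_j(v)|\le r)\le Ar$ for all $i\ne j$, $u,v\in I$ and $r>0$.
\end{itemize}
Functions on $I$ are extended by zero. Let $T_ig=(g/|\phi_i'|)\circ\phi_i^{-1}$ on $\phi_i(I)$ and $T_ig=0$ elsewhere, and let $L=\sum_ip_iT_i$. With $m_i=\inf|\phi_i'|$, put
\[
\theta_q=\Bigl(\sum_ip_i^qm_i^{1-q}\Bigr)^{1/q},\qquad\theta_\infty=\max_i\frac{p_i}{m_i}.
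\]
Since $\Gamma^{-1}\min_ip_i\le\theta_q\le\Gamma$, the condition $\E\log\theta_q<0$ implies that $\E\theta_q^s<1$ for all small $s>0$.

Let $L^{(1)},L^{(2)},\dots$ be the operators of independent copies of $\Phi$. Fix a Lipschitz probability density $h_0$ on $\R$ with compact support in $I$, and put
\[
h_n=L^{(1)}\cdots L^{(n)}h_0 .
\]
Then $h_{n+1}=L^{(1)}h_n^*$, where $h_n^*$ has the law of $h_n$ and is independent of $L^{(1)}$. This allows us to iterate estimates for $Lg$ proved for a fixed function $g$.

\begin{lemma}\label{lpair}
If $F,G\ge0$ are integrable and $i\ne j$, then
\begin{align*}
\E\int T_iF\,T_jG\,dx&\le\liminf_{r\to0}\frac1{2r}\iint\Prob(|\phi_i(u)-\phi_j(v)|\le r)F(u)G(v)\,du\,dv\\
&\le A\|F\|_1\|G\|_1 .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lpair}]
The double integral equals $\E\int T_iF(x)\int_{x-r}^{x+r}T_jG(z)\,dz\,dx$. Apply the Lebesgue differentiation theorem and Fatou's lemma, and then (H2).
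\end{proof}

\begin{lemma}\label{ldouble}
For $1<q<\infty$ and $g\in L^q\cap L^{q/2}$,
\begin{equation}\label{split}
\|Lg\|_q\le\theta_q\|g\|_q+\sum_{i\ne j}\bigl\|\min(|T_ig|,|T_jg|)\bigr\|_q .
\end{equation}
Moreover, if $0<s\le t/2$, then
\begin{equation}\label{double}
\E\|Lg\|_q^s\le(\E\theta_q^s)\,\|g\|_q^s+C\|g\|_{q/2}^s,
\end{equation}
where $C$ depends neither on $q$ nor on $g$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ldouble}]
Non-negative numbers satisfy
\[
\sum_ib_i\le\max_ib_i+\sum_{i\ne j}\min(b_i,b_j).
\]
Take $b_i=p_i|T_ig|$. Since $\|\max_ib_i\|_q^q\le\sum_i\|b_i\|_q^q\le\theta_q^q\|g\|_q^q$, we obtain \eqref{split}.

Let $F=|g|^{q/2}$. As $|1-q/2|\le q/2$, we have $|T_ig|^{q/2}\le\Gamma^{q/2}T_iF$. Bounding the minimum by the geometric mean, we get
\[
\bigl\|\min(|T_ig|,|T_jg|)\bigr\|_q\le\Gamma X^{1/q},\qquad X=\int T_iF\,T_jF\,dx .
\]
By Lemma \ref{lpair}, $\E X\le A\|g\|_{q/2}^q$. Since $2s/q\le1$, the inequalities of Cauchy--Schwarz and Jensen give
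\[
\E\bigl(\Gamma^sX^{s/q}\bigr)\le(\E\Gamma^{2s})^{1/2}(\E X)^{s/q}\le(\E\Gamma^{2s})^{1/2}\max(A,1)\,\|g\|_{q/2}^s .
\]
Now \eqref{double} follows from \eqref{split} and the subadditivity of $x\mapsto x^s$.
\end{proof}

\begin{prop}\label{pLq}
If $I$ is compact, $1<q<\infty$ and $\E\log\theta_q<0$, then $\liminf_n\|h_n\|_q<\infty$ almost surely.
\end{prop}

\begin{proof}[Proof of Proposition \ref{pLq}]
Choose $s\le t/2$ with $\E\theta_q^s<1$. A probability density $g$ on $I$ satisfies $\|g\|_{q/2}\le C$ if $q\le2$, and $\|g\|_{q/2}\le\|g\|_q^{(q-2)/(q-1)}$ if $q>2$. In both cases $\|g\|_{q/2}^s\le\delta\|g\|_q^s+C_\delta$ for every $\delta>0$. So \eqref{double} gives $\E\|h_{n+1}\|_q^s\le b\,\E\|h_n\|_q^s+C$ with $b<1$. These expectations are thus bounded, and Fatou's lemma applies.
\end{proof}

For continuity we need a starting estimate in $L^2$. It comes from one more hypothesis, of Lasota--Yorke type.
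\begin{itemize}
\item[(H3)] There are a seminorm $\|\cdot\|_*$ on the functions $g\in L^1\cap L^2$ with $\int g=0$, which may take the value $\infty$, and a random variable $\kappa=\kappa(\Phi)$ with $\E\kappa^s<1$ for all small $s>0$, such that
\[
\|Lg\|_*\le\kappa\|g\|_*,\qquad\|Lh_0-h_0\|_*\le C\Gamma,
\]
and, for every $\delta>0$,
\begin{equation}\label{LY}
\E\bigl(\theta_2^{-2}\|Lg\|_2^2\bigr)\le(1+\delta)\|g\|_2^2+C_\delta\|g\|_*^2 .
\end{equation}
\end{itemize}

\begin{prop}\label{pHolder}
Assume {\rm(H1)--(H3)} and $\E\log\theta_\infty<0$. There is $\gamma>0$ such that, almost surely, $h_n$ converges uniformly on $\R$ to a $\gamma$-H\"older function.
\end{prop}

\begin{proof}[Proof of Proposition \ref{pHolder}]
Fix $s\le t/2$ so small that $\tau=\E\theta_\infty^s<1$ and $\E\kappa^s<1$. Since $\theta_q^q=\sum_ip_i(p_i/m_i)^{q-1}\le\theta_\infty^{q-1}$, Jensen's inequality gives
\[
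\E\theta_2^{2s}\le\tau,\qquad\E\theta_q^s\le\tau^{1-1/q}\le\sqrt\tau\quad(q\ge2).
\]
Choose $\delta>0$ and $b$ with $\max\{(1+\delta)^{s/2}\sqrt\tau,\E\kappa^s\}<b<1$. Let
\[
g_n=h_{n+1}-h_n=L^{(1)}\cdots L^{(n)}\bigl(L^{(n+1)}h_0-h_0\bigr),\qquad e_n(q)=\E\|g_n\|_q^s .
\]
Then $\int g_n=0$, and $g_{n+1}=L^{(1)}g_n^*$, where $g_n^*$ has the law of $g_n$ and is independent of $L^{(1)}$. Since $\|g_0\|_q\le2\Gamma\|h_0\|_q$, we have $e_0(q)\le C$ uniformly in $q\ge2$.

We first estimate the $L^2$ norms. For fixed $g$ with $\int g=0$, the Cauchy--Schwarz inequality, Jensen's inequality and \eqref{LY} give
\begin{align*}
\E\|Lg\|_2^s&\le(\E\theta_2^{2s})^{1/2}\bigl(\E(\theta_2^{-2}\|Lg\|_2^2)\bigr)^{s/2}\\
&\le(1+\delta)^{s/2}\sqrt\tau\,\|g\|_2^s+C\|g\|_*^s .
\end{align*}
By (H3), $\E\|g_n\|_*^s\le C(\E\kappa^s)^n$. Hence $e_{n+1}(2)\le(1+\delta)^{s/2}\sqrt\tau\,e_n(2)+Cb^n$, and so $e_n(2)\le Cb^n$.

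Next we double the exponent. By \eqref{double},
\[
e_{n+1}(2q)\le\sqrt\tau\,e_n(2q)+Ce_n(q)\qquad(q\ge2),
\]
with $C$ independent of $q$. If $e_n(q)\le Rb^n$ for all $n$, it follows that
\[
e_n(2q)\le C\tau^{n/2}+CR\sum_{j<n}\tau^{(n-1-j)/2}b^j\le\Bigl(C+\frac{CR}{b-\sqrt\tau}\Bigr)b^n .
\]
By induction there is $C_1$ such that
\[
e_n(2^k)\le C_1^kb^n\qquad\text{for all }k\ge1,\ n\ge0 .
\]
For $n\ge2$ let $q_n$ be the power of $2$ in $[n^2,2n^2)$. Then $e_n(q_n)\le Cn^Cb^n$. Take $c>0$ with $e^{cs}b<1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{qn}
\|g_n\|_{q_n}\le e^{-cn}\qquad\text{for all large }n .
\end{equation}

It remains to pass to the supremum norm. Let $\|g\|_{C^\alpha}$ be the sum of $\sup|g|$ and the $\alpha$-H\"older constant of $g$ on $\R$. If $g$ is H\"older on $\R$ and vanishes outside $I$, then it vanishes at the endpoints of $I$. So $T_ig$ is also H\"older on $\R$, and (H1) gives $\|Lg\|_{C^\alpha}\le C\Gamma^2\|g\|_{C^\alpha}$. By the strong law of large numbers there is a constant $B>0$ such that, almost surely, $\|g_n\|_{C^\alpha}\le e^{Bn}$ for all large $n$.

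If $\|g_n\|_\infty\ge e^{-cn}$, then $|g_n|\ge\frac12\|g_n\|_\infty$ on an interval of length $\ell_n=(\frac12e^{-(B+c)n})^{1/\alpha}$. Since $\ell_n^{1/q_n}\to1$, we conclude from \eqref{qn} that $\|g_n\|_\infty\le3e^{-cn}$ for all large $n$. For these $n$ and for $0<\eta<1$,
\[
|g_n(x)-g_n(x')|\le(6e^{-cn})^{1-\eta}\bigl(e^{Bn}|x-x'|^\alpha\bigr)^\eta .
\]
If $\eta B<(1-\eta)c$, then $\sum_ng_n$ converges in $C^{\eta\alpha}$.
\end{proof}

\begin{lemma}\label{lcompact}
If $I$ is compact and $|\phi_i'|\le\lambda$ for a constant $\lambda<1$, then {\rm(H1)} and {\rm(H2)} imply {\rm(H3)}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lcompact}]
Let $\|g\|_*$ be the supremum of $\int g\psi$ over all $1$-Lipschitz functions $\psi$. Then $\|Lg\|_*\le\lambda\|g\|_*$ and $\|Lh_0-h_0\|_*\le|I|$. Expanding the square, we get $\E(\theta_2^{-2}\|Lg\|_2^2)\le\|g\|_2^2+\mathcal B(g,g)$, where
\[
\mathcal B(F,G)=\E\Bigl(\theta_2^{-2}\sum_{i\ne j}p_ip_j\int T_iF\,T_jG\,dx\Bigr).
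\]
Here $\theta_2\ge\min_ip_i$, so $|\mathcal B(F,G)|\le C\|F\|_1\|G\|_1$ by Lemma \ref{lpair}. A bounded bilinear form on $L^1(I)$ is given by a kernel in $L^\infty(I^2)$. Write this kernel as a polynomial plus a function of norm at most $\delta$ in $L^2(I^2)$. The second part contributes at most $\delta\|g\|_2^2$. The polynomial contributes at most $C_\delta\|g\|_*^2$, because $|\int g(u)u^k\,du|\le C_k\|g\|_*$ when $\int g=0$.
\end{proof}

To verify (H2) we use the following observation from \cite{PSS}. Suppose that $Y>0$ has a density at most $A_0/y$, where $A_0\ge1$. Then, for $z\ne0$, $z'\in\R$ and $r>0$,
\begin{equation}\label{trans}
\Prob(|z+Yz'|\le r)\le4A_0r/|z| .
\end{equation}
This is trivial for $r>|z|/2$. For $r\le|z|/2$, the event confines $\log Y$, whose density is at most $A_0$, to an interval of length $\log\frac{|z|+r}{|z|-r}\le4r/|z|$.

We now return to the maps $f_{i,y}$ on $I=[-2,2]$.

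\begin{lemma}\label{lblock}
For every $N$, the family $\Phi=(f_{w,\by})_{|w|=N}$ with probabilities $p_w$ satisfies {\rm(H1)--(H3)}. Here $\theta_q=W_N(q,\by)$ and $A=C_N/\eps$, and $\Gamma$ is a constant independent of $\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lblock}]
Condition (H1) is clear. Suppose that $w$ and $w'$ first differ in position $k$, where they have the letters $i$ and $j$. Then
\[
|f_{w,\by}(u)-f_{w',\by}(v)|\ge(\lambda_*/2)^N|f_{i,y_k}(u')-f_{j,y_k}(v')|=(\lambda_*/2)^N|a_i-a_j+y_kz'|,
\]
where $u'$, $v'$ and $z'$ do not depend on $y_k$. Condition on the other errors and apply \eqref{trans} with $A_0=1/\eps$. This gives (H2), and Lemma \ref{lcompact} gives (H3).
\end{proof}

The last lemma is used for the converse statements.

\begin{lemma}\label{lfluct}
Let $\omega_1,\omega_2,\dots$ be i.i.d.\ with full support in a compact metric space. Let $S_n$ be continuous functions of $\omega_1,\dots,\omega_n$ with $|S_{n+k}-S_n-S_k\circ\sigma^n|\le C_0$ for all $n,k$. If the oscillations $\max S_n-\min S_n$ are unbounded, then there is $c>0$ such that, for infinitely many $n$, both events $\pm(S_n-\E S_n)>c\sqrt n$ have probability at least $c$.
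\end{lemma}

\begin{proof}[Proof of Lemma \ref{lfluct}]
Choose $k$, and non-empty open sets $U,V$ of blocks of length $k$, with $\inf_US_k-\sup_VS_k\ge4C_0+1$. Regard $X=S_{nk}-\E S_{nk}$ as a function of $n$ independent blocks. Changing one block changes $X$ by a bounded amount. Changing it from $V$ to $U$ increases $X$ by at least $1$, whatever the other blocks are. So the increments of the Doob martingale of $X$ are bounded and have variance at least $\Prob(U)\Prob(V)$. Thus $\E X^2\ge n/C$, and $\E X^4\le Cn^2$ by Azuma's inequality. By H\"older's inequality, $\E X^+=\E X^-=\frac12\E|X|\ge\sqrt n/C$. Now apply the Paley--Zygmund inequality to $X^+$ and $X^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $1<q\le\infty$. If $P_\eps(q)<0$, choose $N$ with $\E\log W_N(q,\by)<0$ and use the family of Lemma \ref{lblock}. Then $h_n$ converges weakly to $\nu_\by$. The positive statements follow from Propositions \ref{pLq} and \ref{pHolder}.

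Now let $P_\eps(q)\ge0$, so that $\E\log W_n\ge0$ for all $n$. We have
\begin{equation}\label{selfsim}
\nu_\by=\sum_{|w|=n}p_w\,\nu_{\sigma^n\by}\circ f_{w,\by}^{-1}.
\end{equation}
Hence the event $\|\nu_\by\|_q<\infty$ is shift invariant, and has probability $0$ or $1$. Suppose that it has probability $1$. Let $h_\by$ be the density of $\nu_\by$, and let $b_w$ be the densities of the terms in \eqref{selfsim}. Since $b_w\ge0$, the estimate \eqref{dist} gives
\[
\|h_\by\|_q\ge D^{-1}W_n(q,\by)\|h_{\sigma^n\by}\|_q\ge(4D)^{-1}W_n(q,\by).
\]
So $\sup_nW_n<\infty$ almost surely. By \eqref{dist}, Lemma \ref{lfluct} applies to $\log W_n$, and shows that the oscillations of $\log W_n$ are bounded. Together with $\E\log W_n\ge0$ this gives
\begin{equation}\label{flat}
C^{-1}\le W_n(q,\by)\le C\qquad\text{for all }n\text{ and }\by .
\end{equation}
This is impossible if $P_\eps(q)>0$. It is also impossible for affine maps, where $W_n$ is a non-random multiple of $(y_1\cdots y_n)^{-1+1/q}$. This proves (b).

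To finish (a), let $q<\infty$ and put $\xi(\by)=\int\bigl((\sum_ib_i)^q-\sum_ib_i^q\bigr)dx\ge0$. By a change of variables and \eqref{dist},
\[
\sum_{|w|=k}\|b_w\|_q^q-\sum_{|w|=k+1}\|b_w\|_q^q\ge D^{1-q}W_k(q,\by)^q\,\xi(\sigma^k\by).
\]
Summing over $k$ and using \eqref{flat}, we find that $\sum_k\xi(\sigma^k\by)<\infty$ almost surely. By the ergodic theorem, $\xi=0$ almost surely. So the sets $\{b_i>0\}$ are disjoint up to null sets, and by induction so are the sets $\{b_w>0\}$, $|w|=n$. Therefore
\[
\sum_{|w|=n}m_w(\by)\le4\,\big/\,\bigl|\{h_{\sigma^n\by}>0\}\bigr| .
\]
The right side is finite and its law does not depend on $n$.

Consider $S_n=\log(p_w/m_w(\by))$, with $w=i_1\dots i_n$, as a function of the i.i.d.\ pairs $(i_k,y_k)$. Given $\by$, the means of $e^{(q-1)S_n}$ and $e^{-S_n}$ are $W_n^q$ and $\sum_wm_w$. By Markov's inequality the sequence $(S_n)$ is tight. By \eqref{dist} and Lemma \ref{lfluct}, its oscillations are then bounded. But for $w=1\dots1$ we have
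\[
S_n=n\log\frac{p_1}{|f_1'(a_1)|}-\log(y_1\cdots y_n)+O(1),
\]
whose oscillation is unbounded. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{tC}}\label{sC}

The first inequality follows from Lemma \ref{lclose}, and the second is trivial. Since $P_0(q)<0$, there is $N$ with $W_N(q,(1,1,\dots))<1$. By continuity there is $b<1$ such that $W_N(q,\by)\le b$ for all $\by$ when $\eps$ is small. We use the family of Lemma \ref{lblock} with this $N$.

Let $g\in L^q$ be a density close to $\nu$, and let $w\ne w'$ be words of length $N$. Since $\Gamma$ is a constant,
\[
\min(T_wg,T_{w'}g)^q\le(T_wg)^{q-1}T_{w'}g\le C\,T_w(g^{q-1})\,T_{w'}g .
\]
For $r\le K\eps$, the probability of $|f_{w,\by}(u)-f_{w',\by}(v)|\le r$ is at most $Cr/\eps$. By \eqref{shadow} it vanishes unless $|f_w(u)-f_{w'}(v)|\le3K\eps$. Lemmas \ref{lpair} and \ref{lclose} and H\"older's inequality now give
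\begin{align*}
\E\|\min(T_wg,T_{w'}g)\|_q^q&\le\frac C\eps\int_Ig(u)^{q-1}\int_{|f_{w'}(v)-f_w(u)|\le3K\eps}g(v)\,dv\,du\\
&\le C\int_Ig(u)^{q-1}H_{4K\eps}(f_w(u))\,du\le C\|g\|_q^{q-1}\|H_\eps\|_q .
\end{align*}
By \eqref{split} and the inequalities of Minkowski and Young,
\[
\bigl(\E\|Lg\|_q^q\bigr)^{1/q}\le b\|g\|_q+C\|g\|_q^{1-1/q}\|H_\eps\|_q^{1/q}\le\frac{1+b}2\|g\|_q+C\|H_\eps\|_q .
\]
The densities $L^{(1)}\cdots L^{(n)}H_\eps$ are all close to $\nu$. By independence and Minkowski's inequality, the numbers $E_n=(\E\|L^{(1)}\cdots L^{(n)}H_\eps\|_q^q)^{1/q}$ satisfy
\[
E_{n+1}\le\frac{1+b}2E_n+C\|H_\eps\|_q .
\]
Hence $E_n\le C\|H_\eps\|_q$ for all $n$. These densities converge weakly to $\nu_\by$, so lower semicontinuity and Fatou's lemma finish the proof. \qed

\section{Proof of Theorem \ref{tD}}\label{sD}

We apply Section \ref{sB} with $I=\R$ and $\phi_i(x)=d_i+\lambda_iYx$. Condition (H1) holds with $\Gamma=C(Y+Y^{-1})$. Condition (H2) follows from \eqref{trans} with $z=d_i-d_j$. Only Lemma \ref{lcompact} has to be replaced.

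\begin{lemma}\label{laffine}
This system satisfies {\rm(H3)}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{laffine}]
Let $\hat g(\xi)=\int e^{\mathrm i\xi x}g(x)\,dx$, so that
\[
\widehat{Lg}(\xi)=\sum_jp_je^{\mathrm i\xi d_j}\hat g(\lambda_jY\xi).
\]
Since $\chi<0$, we can choose $\beta\in(0,1]$ so small that $\kappa=Y^\beta\sum_jp_j\lambda_j^\beta$ satisfies $\E\log\kappa<0$. Then $\E\kappa^s<1$ for all small $s>0$. Put $\|g\|_*=\sup_{\xi\ne0}|\hat g(\xi)|/|\xi|^\beta$. Clearly $\|Lg\|_*\le\kappa\|g\|_*$. Also $|\widehat{Lh_0}(\xi)-\hat h_0(\xi)|\le\min(2,C\Gamma|\xi|)$, so $\|Lh_0-h_0\|_*\le C\Gamma$.

We have $\theta_2^2=\Lambda/Y$, where $\Lambda=\sum_jp_j^2/\lambda_j$. Let $\psi$ be the characteristic function of $1/Y$. Plancherel's theorem and the substitution $\xi\mapsto\xi/Y$ give
\[
\E\bigl(\theta_2^{-2}\|Lg\|_2^2\bigr)=\|g\|_2^2+\frac1{2\pi\Lambda}\sum_{j\ne k}p_jp_k\int\psi((d_j-d_k)\xi)\,\hat g(\lambda_j\xi)\,\overline{\hat g(\lambda_k\xi)}\,d\xi .
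\]
By the Riemann--Lebesgue lemma, $\psi$ tends to $0$ at infinity. So for large $R$ the range $|\xi|>R$ contributes at most $\delta\|g\|_2^2$. The range $|\xi|\le R$ contributes at most $C_R\|g\|_*^2$. This is \eqref{LY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
Here $\theta_\infty=Y^{-1}\max_ip_i/\lambda_i$, so the condition in the theorem says that $\E\log\theta_\infty<0$. Since $\chi<0$, the densities $h_n$ almost surely converge weakly to $\widetilde\nu_\by$. The first statement now follows from Proposition \ref{pHolder}.

Suppose that $\E\log\theta_\infty\ge0$. Keeping only the largest term in the analogue of \eqref{selfsim}, we get
\[
\|\widetilde\nu_\by\|_\infty\ge\theta_\infty(y_1)\cdots\theta_\infty(y_n)\,\|\widetilde\nu_{\sigma^n\by}\|_\infty .
\]
The last factor is positive, and its law does not depend on $n$. The variable $\log Y$ is non-constant and has finite variance. By the central limit theorem, for every $R$ the product of the first $n$ factors exceeds $R$ with probability at least $1/2-o(1)$. Hence $\|\widetilde\nu_\by\|_\infty=\infty$ with probability at least $1/2$. This event is shift invariant, so it has probability $1$.
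\end{proof}

\end{document}
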